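# A short proof of the finiteness theorem for $C^{m-1,1}(\mathbb R^n)$ with singly exponential constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D=\binom{m+n-1}{n}$. Carruth, Frei-Pearson and Israel proved that the constants in Fefferman's finiteness theorem, and the norm of a linear extension operator for $C^{m-1,1}(\mathbb R^n)$, can be bounded by $\exp(\mathrm{poly}(D))$. We give a short, self-contained proof, with the bound $\exp(O(D^6))$. The main step is to maximize a weighted determinant. We also show that this bound holds with finiteness number $2^D$, which answers a question of the same authors.

## 1. Introduction

Fix $m\ge2$ and $n\ge1$. Let $\mathcal P$ be the space of polynomials on $\mathbb R^n$ of degree less than $m$. Its dimension is $D=\binom{m+n-1}{n}\ge\max(m,n)$. The space $C^{m-1,1}(\mathbb R^n)$ carries the seminorm

$$\|F\|_{C^{m-1,1}}=\sup_{x\ne y}\Big(\sum_{|\alpha|=m-1}\frac{(\partial^\alpha F(x)-\partial^\alpha F(y))^2}{|x-y|^2}\Big)^{1/2}.$$

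For $E\subset\mathbb R^n$ and $f:E\to\mathbb R$, put

$$[f]_k=\sup_{S\subset E,\ \#S\le k}\ \inf\{\|F\|_{C^{m-1,1}}: F=f\text{ on }S\}.$$

The *finiteness theorem* says that $f$ has an extension of seminorm at most $C^\#[f]_{k^\#}$, where $k^\#$ and $C^\#$ depend only on $m,n$.

### Previous results

Shvartsman [S1] proved the case $m=2$. Brudnyi and Shvartsman [BS] conjectured the general case. Fefferman proved it [F1] and showed that the extension can depend linearly on $f$ [F2]. His induction runs over $2^D$ labels and gives a doubly exponential $C^\#$. Further proofs appear in [FIL] and [CFIK]. Bierstone and Milman [BM] and Shvartsman [S2] showed that one can take $k^\#=2^D$.

Carruth, Frei-Pearson and Israel [CFI, Theorems 1.3 and 1.4] bounded $k^\#$, $C^\#$ and the norm of a linear extension operator by $\exp(\gamma D^p)$, with absolute constants $\gamma,p$. They indicate that $p=8$ suffices. To my knowledge, theirs is the only previous proof of such bounds. They also ask whether such a $C^\#$ is compatible with $k^\#=2^D$.

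### Results

**Theorem 1.** *There is an absolute constant $\gamma$ with the following property. Let*

$$k^\#=(D+1)^{2mD+3},\qquad C^\#=\exp\big(\gamma m^3D^2(m+\log D)\big)\le\exp(2\gamma D^6).$$

*For every $E\subset\mathbb R^n$ there is a linear map $T$ from $\{f:E\to\mathbb R:[f]_{k^\#}<\infty\}$ to $C^{m-1,1}(\mathbb R^n)$ such that $Tf=f$ on $E$ and $\|Tf\|_{C^{m-1,1}}\le C^\#[f]_{k^\#}$.*

Since $[f]_k$ is at most the trace seminorm of $f$, this contains both main theorems of [CFI]. It is proved in Sections 2–6. Section 7, which is not needed for Theorem 1, answers their question.

**Theorem 2.** *The conclusion of Theorem 1 also holds with $k^\#=2^D$ and $C^\#=\exp(\gamma'D^6)$, for an absolute constant $\gamma'$.*

### What is new in the proof

1. The core of [CFI], its Sections 3–5, produces a dilation- and translation-invariant subspace of $\mathcal P$ and bounds how often it must be changed. It uses principal angles, dynamics on Grassmannians and on ellipsoids, and quasi-ideals. Here the subspace is read off from the maximizer of one weighted determinant (Lemma 4). The number of changes is bounded because each one raises an integer that is at most $mD$.
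2. We work with local seminorms of $f$ and never prescribe jets. Linearity then comes from one application of the Hahn–Banach theorem (Lemma 3), in place of Section 8 of [CFI].
3. Neighbouring local approximations are compared without using the induction hypothesis (Lemma 5). This removes the keystone-ball argument of [CFIK] and [CFI].

Beyond calculus and linear algebra, we use only the theorems of Helly, Hahn–Banach and Arzelà–Ascoli, Auerbach bases, and an ultrafilter limit. The classical Whitney extension theorem is not needed.

The overall scheme is due to Fefferman [F1, F2]: monotonic sets of multi-indices with adapted bases, Helly's theorem, a Calderón–Zygmund decomposition, and a generalized limit. Steps 2 and 4 of Lemma 5 adapt arguments from [F1] and [FIL]. The invariant subspace comes from [CFIK]. Our weight $w$ is the "signature" of [CFI], where the behaviour of exterior products under dilation is also exploited.

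## 2. Local seminorms

We use the constants

$$A=3^mD^2,\qquad L=2AD,\qquad K=L^{3m^2D},\qquad \Lambda=K^{2D}.$$

The letter $c$ denotes absolute constants. Let $\mathcal M$ be the set of the $D$ multi-indices of order less than $m$. Write $F^{[\alpha]}=\partial^\alpha F/\alpha!$, and let $J_yF\in\mathcal P$ be the Taylor polynomial of $F$ at $y$.

A *cube* is a set $Q=x_Q+(-\delta_Q,\delta_Q)^n$, and $aQ$ is its concentric dilate by $a$. For $F\in C^{m-1,1}(Q)$ put

$$\|F\|_Q=\max_{|\alpha|\le m}\delta_Q^{|\alpha|-m}\|F^{[\alpha]}\|_{L^\infty(Q)}.$$

Also put $\|F\|_{\mathbb R^n}=\max_{|\alpha|=m}\|F^{[\alpha]}\|_{L^\infty}$. Then $\|F\|_{\mathbb R^n}\le\|F\|_{C^{m-1,1}}\le m!\,D\,\|F\|_{\mathbb R^n}$.

The *coordinates of $P\in\mathcal P$ at $(x,\rho)$* are the numbers $\rho^{|\alpha|-m}P^{[\alpha]}(x)$, $\alpha\in\mathcal M$. Let $|P|_{x,\rho}$ be the largest of their absolute values. For cubes $Q'\subset Q$ and $t\ge1$,

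$$\|F\|_{Q'}\le(\delta_Q/\delta_{Q'})^m\|F\|_Q,\qquad t\,|P|_{x,t\rho}\le|P|_{x,\rho}\le t^m|P|_{x,t\rho}.\tag{1}$$

We need three forms of Taylor's theorem.

* **(T1)** If $y\in Q$, then $|P|_{y,\delta_Q}\le\|P\|_Q\le A|P|_{y,\delta_Q}$.
* **(T2)** If $|x-y|_\infty\le\varepsilon\rho$ with $\varepsilon\le1$, the coordinates of $P$ at $(x,\rho)$ and at $(y,\rho)$ differ by at most $A\varepsilon|P|_{x,\rho}$.
* **(T3)** If $Q$ is a cube or $\mathbb R^n$, and $Q'\subset Q$ is a cube with centre $y$, then $\|J_yF\|_Q\le A\|F\|_Q$ and $\|F-J_yF\|_{Q'}\le A\|F\|_Q$.

They follow from $P^{[\alpha]}(z)=\sum_{\beta\ge\alpha}\binom\beta\alpha P^{[\beta]}(y)(z-y)^{\beta-\alpha}$ and the corresponding remainder formula. Each sum has at most $D^2$ terms, and $\binom\beta\alpha2^{|\beta-\alpha|}\le3^m$.

**Through Section 5, the set $E$ is finite.** Let $Q$ be a cube or $\mathbb R^n$. For $f\in\mathbb R^E$ and $S\subset E\cap Q$, define the seminorms

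$$\|f\|_{Q,S}=\inf\{\|F\|_Q:F=f\text{ on }S\},\qquad \|f\|_{Q,k}=\max_{S\subset E\cap Q,\ \#S\le k}\|f\|_{Q,S}.$$

We apply them to polynomials by restriction to $E$. The seminorm $\|\cdot\|_{Q,k}$ increases with $k$ and obeys the first inequality in (1).

**Lemma 3.** *Let $Q$ be a cube or $\mathbb R^n$, let $Q'\subset Q$ be a cube, and let $k\ge1$. There is a linear map $\Pi:\mathbb R^E\to\mathcal P$ with*

$$\max\big(\|\Pi f\|_Q,\ \|f-\Pi f\|_{Q',k}\big)\le L\,\|f\|_{Q,(D+1)k}.$$

*Proof.* Consider the seminorm $N(f,P)=\max(\|P\|_Q,\|f-P\|_{Q',k})$ on $\mathbb R^E\times\mathcal P$. Let $M>\|f\|_{Q,(D+1)k}$. To each $S\subset E\cap Q'$ with $\#S\le k$, attach the convex set

$$\{P\in\mathcal P:\ \|P\|_Q\le AM,\ \|f-P\|_{Q',S}\le AM\}.$$

Any $D+1$ of these sets meet: interpolate $f$ on the union of the corresponding sets $S$ by some $F$ with $\|F\|_Q\le M$, and apply (T3). By Helly's theorem they all meet. Hence $\inf_PN(f,P)\le A\|f\|_{Q,(D+1)k}$.

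Let $p_1,\dots,p_d$, with $d\le D$, be an Auerbach basis of $\mathcal P$ modulo the null space of $N(0,\cdot)$. This means that the $p_i$ and their coordinate functionals have norm one. By Hahn–Banach, these functionals extend to functionals $\lambda_i$ on $\mathbb R^E\times\mathcal P$ with $|\lambda_i|\le N$.

Put $\Pi f=-\sum_i\lambda_i(f,0)p_i$. For every $P$, the vector $(f,\Pi f)$ differs from $(f,P)-\sum_i\lambda_i(f,P)(0,p_i)$ by a null vector of $N$. So $N(f,\Pi f)\le(D+1)\inf_PN(f,P)$, and $(D+1)A\le L$. ∎

## 3. A weighted maximal determinant

This section is linear algebra in $\mathbb R^{\mathcal M}$. Let $B=[-1,1]^{\mathcal M}$. Define the shifts $(X_iu)(\beta)=u(\beta-e_i)$, read as $0$ if $\beta_i=0$.

Let $\mathcal A\subset\mathcal M$. We write $\mathcal A+\beta$ and $\mathcal A-\alpha$ for adding and removing one element.

* $\mathcal A$ is *monotonic* if $\alpha\in\mathcal A$ and $\alpha+e_i\in\mathcal M$ imply $\alpha+e_i\in\mathcal A$.
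* The *$\mathcal A$-minor* of $\#\mathcal A$ vectors is the absolute value of the determinant of their entries indexed by $\mathcal A$. The $\emptyset$-minor is $1$.
* An *$\mathcal A$-basis* is a family $(u_\alpha)_{\alpha\in\mathcal A}$ such that $(u_\alpha(\beta))_{\alpha,\beta\in\mathcal A}$ is the identity matrix.

For an $\mathcal A$-basis and $\beta\notin\mathcal A$, row reduction gives two facts.

* **(M1)** The $(\mathcal A-\alpha+\beta)$-minor of the basis is $|u_\alpha(\beta)|$.
* **(M2)** The $(\mathcal A+\beta)$-minor of the basis together with a vector $v$ is $|v(\beta)-\sum_{\alpha\in\mathcal A}v(\alpha)u_\alpha(\beta)|$.

Finally, put

$$s(\mathcal A)=\sum_{\alpha\in\mathcal A}\alpha\in\mathbb Z^n,\qquad W(\mathcal A)=L^{s(\mathcal A)\cdot s(\mathcal A)}\in[1,L^{m^2D^2}].$$

**Lemma 4.** *Let $\Omega\subset\mathbb R^{\mathcal M}$ be nonempty, compact, convex and symmetric, with $X_i(\Omega\cap B)\subset A\Omega$ for all $i$. Let $\Delta(\mathcal A)$ be the largest $\mathcal A$-minor of vectors in $\Omega$. If $\mathcal A$ maximizes $W(\mathcal A)\Delta(\mathcal A)$ among all subsets of $\mathcal M$, then $\mathcal A$ is monotonic and $\frac K{2L}(\Omega\cap B)$ contains an $\mathcal A$-basis.*

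*Proof.* Comparison with $\emptyset$ shows that $\Delta(\mathcal A)>0$. Put $s=s(\mathcal A)$ and $g(d)=L^{s\cdot s-(s+d)\cdot(s+d)}$. Maximality says that

$$\Delta(\mathcal A')/\Delta(\mathcal A)\le g\big(s(\mathcal A')-s\big)\qquad\text{for all }\mathcal A'\subset\mathcal M.\tag{2}$$

Choose vectors $(p_\alpha)_{\alpha\in\mathcal A}$ in $\Omega$ that attain $\Delta(\mathcal A)$, and let $(u_\alpha)$ be the $\mathcal A$-basis of their span. Replacing the $p$'s by the $u$'s in a minor divides it by $\Delta(\mathcal A)$.

By Cramer's rule, $u_\alpha$ is a combination of the $p$'s with coefficients of size at most $\Delta(\mathcal A-\alpha)/\Delta(\mathcal A)\le g(-\alpha)$. Moreover,

$$|u_\alpha(\beta)|\le g(\beta-\alpha)\qquad\text{for all }\beta\in\mathcal M.\tag{3}$$

This is trivial for $\beta\in\mathcal A$, and otherwise follows from (M1) and (2). Since $s-\alpha$ and $\beta$ have nonnegative entries, $g(\beta-\alpha)\le g(-\alpha)$. Therefore

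$$u_\alpha\in Dg(-\alpha)\,(\Omega\cap B).\tag{4}$$

As $Dg(-\alpha)\le DL^{2m^2D}\le K/(2L)$, this is the required basis.

Now suppose that $\alpha\in\mathcal A$ and $\alpha'=\alpha+e_i\in\mathcal M\setminus\mathcal A$. Let $v=X_iu_\alpha$, and let $\mu$ be the $(\mathcal A+\alpha')$-minor of the basis together with $v$. By (4) and the hypothesis, $v\in ADg(-\alpha)\,\Omega$. So (2) gives

$$\mu\le AD\,g(-\alpha)g(\alpha')=AD\,L^{-2s_i-\alpha\cdot\alpha-\alpha'\cdot\alpha'}\le AD/L=\tfrac12.$$

On the other hand, $v(\alpha')=1$. For each $\beta\in\mathcal A$, (3) gives

$$|v(\beta)\,u_\beta(\alpha')|\le g(\beta-\alpha')\,g(\alpha'-\beta)=L^{-2(\beta-\alpha')\cdot(\beta-\alpha')}\le L^{-2}.$$

By (M2), $\mu\ge1-DL^{-2}>\frac12$, a contradiction. ∎

## 4. Good cubes

For a cube $Q$, let

$$\sigma_k(Q,\rho)=\{P\in\mathcal P:\ \|P\|_{Q,k}\le1,\ |P|_{x_Q,\rho}\le1\}.$$

This set is compact, convex and symmetric. Unless stated otherwise, we view it in $\mathbb R^{\mathcal M}$ through the coordinates at $(x_Q,\rho)$. Put

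$$w(\mathcal A)=\sum_{\alpha\in\mathcal A}(m-|\alpha|)\le mD,\qquad k_j=(D+1)^{2(mD+1-j)}\quad(0\le j\le mD+1).$$

**Definition.** A cube $Q$ is *$j$-good* if there are $\rho\ge\Lambda^2\delta_Q$ and $\mathcal A\subset\mathcal M$ with $w(\mathcal A)\ge j$ such that some vectors in $K\sigma_{k_j}(Q,\rho)$ have $\mathcal A$-minor at least $1$.

Informally, many independent polynomials are large on $Q$ but look bounded on $E\cap Q$. Every cube is $0$-good (take $\mathcal A=\emptyset$), and no cube is $(mD+1)$-good.

The next lemma says that on a $j$-good cube, $f$ can be approximated locally by elements of one subspace $V$. These approximations are essentially unique until the cubes become $(j+1)$-good.

**Lemma 5.** *Let $Q$ be $j$-good, and let $k=(D+1)k_{j+1}=k_j/(D+1)$. There is a subspace $V\subset\mathcal P$ such that the following hold for every cube $Q'\subset Q$.*

**(a)** *There is a linear map $R:\mathbb R^E\to V$ with*

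$$\|f-Rf\|_{Q',k}\le2L\|f\|_{Q,k_j},\qquad\|Rf\|_Q\le\Lambda^{m+1}\|f\|_{Q,k_j}.$$

**(b)** *If $\delta_{Q'}\le\delta_Q/\Lambda$ and $Q'$ contains a cube that is not $(j+1)$-good, then*

$$\|v\|_{Q'}\le\Lambda^{2m+1}\|v\|_{Q',k}\qquad\text{for all }v\in V.$$

*Proof.* **Step 1: the subspace.** Let $\rho$ and $\mathcal A_0$ witness that $Q$ is $j$-good. Put $x=x_Q$, $\rho_0=\Lambda\delta_Q$ and $t=\rho/\rho_0\ge\Lambda$. Let $\Omega$ be the set $\sigma_{k_j}(Q,\rho)$, written in the coordinates at $(x,\rho_0)$. Then $\Omega\cap B=\sigma_{k_j}(Q,\rho_0)$.

We check the hypothesis of Lemma 4. Let $P\in\Omega\cap B$ and $\ell(z)=(z_i-x_i)/\rho_0$, so that $X_iP=J_x(\ell P)$. The Leibniz rule gives $\|\ell F\|_Q\le2\|F\|_Q$ for all $F$, hence $\|\ell P\|_{Q,k_j}\le2$. The difference $\ell P-X_iP$ is a sum of at most $D$ monomials $(z-x)^\beta$ of degree $m$, with coefficients in $[-1,1]$. Thus

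$$\|X_iP\|_{Q,k_j}\le2+2^mD\le A.$$

Also $|X_iP|_{x,\rho}\le|X_iP|_{x,\rho_0}\le1$. So $X_iP\in A\Omega$.

Let $\mathcal A$ be a maximizer as in Lemma 4. Passing from scale $\rho$ to scale $\rho_0$ multiplies each $\mathcal A'$-minor by $t^{w(\mathcal A')}$. Hence

$$K^{-D}t^j\le\Delta(\mathcal A_0)\le W(\mathcal A)\Delta(\mathcal A)\le L^{m^2D^2}D!\;t^{w(\mathcal A)}<K^Dt^{w(\mathcal A)}.$$

Since $t\ge K^{2D}$ and $w(\mathcal A)$ is an integer, we get $w(\mathcal A)\ge j$. Define

$$V=\{P\in\mathcal P:\ \partial^\alpha P\equiv0\text{ for all }\alpha\in\mathcal A\}.$$

Because $\mathcal A$ is monotonic, $P$ lies in $V$ as soon as these derivatives all vanish at one point.

**Step 2: for every cube $Q'\subset Q$, the set $K\sigma_k(Q',\rho_0)$ contains an $\mathcal A$-basis.** Lemma 4 gives an $\mathcal A$-basis $(u_\alpha)$ in $\frac K{2L}\sigma_{k_j}(Q,\rho_0)$. Take $\Pi$ from Lemma 3 and put $u'_\alpha=u_\alpha-\Pi u_\alpha$. Then $\|u'_\alpha\|_{Q',k}\le K/2$ and $\|\Pi u_\alpha\|_Q\le K/2$.

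By (1), (T1) and (T2), the coordinates of $u'_\alpha$ at $(x_{Q'},\rho_0)$ differ from those of $u_\alpha$ at $(x,\rho_0)$ by at most $K/\Lambda\le1/(2D)$. So $u'_\alpha\in\frac K2\sigma_k(Q',\rho_0)$. By the Neumann series, the matrix $(u'_\alpha(\beta))_{\alpha,\beta\in\mathcal A}$ has an inverse with absolute row sums at most $2$. Applying this inverse to $(u'_\alpha)$ gives the basis.

**Step 3: approximation from $V$.** Let $Q_2\subset Q_1$ be cubes, $y=x_{Q_2}$ and $r\ge\Lambda\delta_{Q_1}$. Suppose that $K\sigma_l(Q_2,r)$ contains an $\mathcal A$-basis $(u_\alpha)$. Take $\Pi$ from Lemma 3 for $Q_1,Q_2,l$, and define

$$Rf=\Pi f-\sum_{\alpha\in\mathcal A}a_\alpha u_\alpha,$$

where the $a_\alpha$ are the coordinates of $\Pi f$ at $(y,r)$. Then $R$ is linear with values in $V$. With $M=\|f\|_{Q_1,(D+1)l}$, (1) and (T1) give $|a_\alpha|\le|\Pi f|_{y,r}\le LM/\Lambda\le M/(DK)$. Consequently

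$$|Rf|_{y,r}\le2M,\qquad\|f-Rf\|_{Q_2,l}\le2LM.\tag{5}$$

By Step 2 we may take $(Q_1,Q_2,l,r)=(Q,Q',k,\rho_0)$. This proves (a), since $\|Rf\|_Q\le A\Lambda^m|Rf|_{y,\rho_0}$.

**Step 4: proof of (b).** Let $Q''\subset Q'$ be a cube that is not $(j+1)$-good. Put $y=x_{Q''}$, $l=k_{j+1}$ and $r=\Lambda^2\delta_{Q'}$. Then $\Lambda^2\delta_{Q''}\le r\le\rho_0$.

We first show that $K\sigma_l(Q'',r)$ contains an $\mathcal A$-basis. By Step 2, $K\sigma_l(Q'',\rho_0)$ contains one, say $(u_\alpha)$. For $r/\rho_0\le\tau\le1$, the polynomials $\tau^{m-|\alpha|}u_\alpha$ have seminorm $\|\cdot\|_{Q'',l}$ at most $K$. They form an $\mathcal A$-basis at $(y,\tau\rho_0)$, with coordinates

$$\tau^{|\beta|-|\alpha|}u_\alpha(\beta).$$

As $\tau$ decreases from $1$, only coordinates with $|\beta|<|\alpha|$ can grow. Suppose that one of these reaches absolute value $K$, and take the largest $\tau$ at which this happens. Then $\beta\notin\mathcal A$, and the basis still lies in $K\sigma_l(Q'',\tau\rho_0)$. By (M1), its $(\mathcal A-\alpha+\beta)$-minor is $K$. Since $w(\mathcal A-\alpha+\beta)>w(\mathcal A)\ge j$, the cube $Q''$ would be $(j+1)$-good. So this never happens, and $\tau=r/\rho_0$ gives the desired basis.

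Next we claim that

$$|v|_{y,r}\le\|v\|_{Q'',l}\qquad\text{for all }v\in V.\tag{6}$$

Otherwise, after normalization, some $v\in V\cap\sigma_l(Q'',r)$ has a coordinate $v(\beta)=1$. Necessarily $\beta\notin\mathcal A$. By (M2), the basis together with $v$ has $(\mathcal A+\beta)$-minor $1$. Again $Q''$ would be $(j+1)$-good.

Finally, let $v\in V$, and take $R$ from Step 3 with $(Q_1,Q_2)=(Q',Q'')$. Apply (6) to $v-Rv\in V$, and then (5):

$$|v|_{y,r}\le|Rv|_{y,r}+\|v-Rv\|_{Q'',l}\le4L\|v\|_{Q',k}.$$

Since $\|v\|_{Q'}\le A\Lambda^{2m}|v|_{y,r}$ and $4AL\le\Lambda$, this proves (b). ∎

## 5. The induction

Write $X\lesssim Y$ for $X\le e^{cmD}Y$. In particular, $L$, $m^m$ and $2^{mn}$ are all $\lesssim1$.

Fix a smooth $\phi:\mathbb R^n\to[0,1]$ that equals $1$ on $[-1,1]^n$, has compact support in $(-2,2)^n$, and satisfies $|\partial^\alpha\phi|\le(cm)^{|\alpha|}$ for $|\alpha|\le m$. To construct it, fix a smooth probability density $\psi$ supported in $[-\frac14,\frac14]$. Convolve $\mathbf 1_{[-3/2,3/2]}$ with $m$ copies of $m\psi(m\,\cdot)$, and take the $n$-fold tensor product.

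**Proposition 6.** *Let $C_j=b^{\,mD+1-j}\Lambda^{2m+1}$, for a suitable constant $1\le b\lesssim1$. Suppose that the cube $Q$ is $j$-good or contains at most one point of $E$. Then there is a linear map $T_Q:\mathbb R^E\to C^{m-1,1}(\frac12Q)$ with*

$$T_Qf=f\ \text{ on }E\cap\tfrac12Q,\qquad\|T_Qf\|_{\frac12Q}\le C_j\|f\|_{Q,k_j}.$$

*Proof.* If $E\cap Q=\emptyset$, take $T_Q=0$. If $E\cap Q=\{z\}$, let $T_Qf$ be the constant $f(z)$, whose norm is at most $2^m\|f\|_{Q,1}$. This settles $j=mD+1$.

We proceed by downward induction on $j$. Let $Q$ be $j$-good, take $V$ and $k$ from Lemma 5, and put $M=\|f\|_{Q,k_j}$.

**Decomposition.** Consider the dyadic cubes obtained from $\frac12Q$ by repeated bisection. Call such a cube $I$ *admissible* if

* $6\delta_I\le\delta_Q/\Lambda$, and
* every cube contained in $6I$ (dyadic or not) is $(j+1)$-good or contains at most one point of $E$.

All sufficiently small dyadic cubes are admissible, because $E$ is finite. So the maximal admissible cubes form a finite family $\mathcal W$, independent of $f$, whose closures cover $\frac12Q$. Each $I\in\mathcal W$ satisfies $32I\subset Q$ and has a parent $I^+$ that is not admissible.

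Call $I,J\in\mathcal W$ *neighbours* if $2I\cap2J\ne\emptyset$. Neighbours satisfy

$$\tfrac12\le\delta_J/\delta_I\le2,\qquad 6I^+\subset13I\subset32J.\tag{7}$$

Indeed, $\delta_J\le\delta_I/4$ would give $6J^+\subset13J\subset6I$, and then $J^+$ would be admissible. By symmetry this proves the first statement, and the second follows from it. By (7), the cubes $2J$ that contain a given point have at most two sizes, so there are at most $2^{n+1}$ of them.

**Local solutions.** For $I\in\mathcal W$, let $P_I=Rf\in V$ be given by Lemma 5(a) with $Q'=32I$. The induction hypothesis applies to $4I$, so we can put $G_I=T_{4I}(f-P_I)$. Then

$$P_I+G_I=f\ \text{ on }E\cap2I,\qquad\|G_I\|_{2I}\le C_{j+1}\,8^m\|f-P_I\|_{32I,k}\lesssim C_{j+1}M.\tag{8}$$

**Compatibility.** We claim that neighbours satisfy

$$\|P_I-P_J\|_I\lesssim\Lambda^{2m+1}M.\tag{9}$$

If $6\delta_{I^+}>\delta_Q/\Lambda$, this follows from (1) and $\|P_I-P_J\|_Q\le2\Lambda^{m+1}M$.

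Otherwise $I^+$ fails the second condition for admissibility, so Lemma 5(b) applies to $Q'=6I^+$. By (7) and (1),

$$\|P_I-P_J\|_{Q',k}\le\|f-P_I\|_{Q',k}+\|f-P_J\|_{Q',k}\lesssim M.$$

Since $P_I-P_J\in V$, Lemma 5(b) and (1) give (9).

**Gluing.** Order $\mathcal W$ arbitrarily, and set

$$\phi_I(z)=\phi\Big(\frac{z-x_I}{\delta_I}\Big),\qquad\theta_I=\phi_I\prod_{J<I}(1-\phi_J).$$

Then $\theta_I$ is supported in $2I$, and $\sum_I\theta_I=1-\prod_I(1-\phi_I)=1$ on $\frac12Q$. Near any point, at most $2^{n+1}$ factors are nonconstant. So (7) and the Leibniz rule give

$$|\partial^\alpha\theta_I|\le(2^{n+2}cm/\delta_I)^{|\alpha|}\lesssim\delta_I^{-|\alpha|}\qquad(|\alpha|\le m).$$

Define $T_Qf=\sum_J\theta_J(P_J+G_J)$ on $\frac12Q$. It is linear in $f$ and equals $f$ on $E\cap\frac12Q$. On a cube $I\in\mathcal W$,

$$T_Qf-P_I=\sum_J\theta_J\,(P_J-P_I+G_J).$$

Only neighbours of $I$ contribute, at most $2^{n+1}$ of them at each point. By (8), (9) and the Leibniz rule, $\|T_Qf-P_I\|_I\lesssim C_{j+1}M$. The cubes $I$ cover $\frac12Q$ up to a null set, and $\delta_I\le\delta_Q/2$. Hence

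$$\|T_Qf\|_{\frac12Q}\le\max_{I\in\mathcal W}\big(\|T_Qf-P_I\|_I+2^m\|P_I\|_Q\big)\lesssim C_{j+1}M.$$

The implied constant depends on neither $j$ nor $b$, and we take it as $b$. ∎

## 6. Proof of Theorem 1

Now let $E$ be arbitrary. Choose points $z_1,\dots,z_d\in E$ whose evaluation functionals on $\mathcal P$ form a basis for the span of all evaluations at points of $E$. Add points $z_{d+1},\dots,z_D\in\mathbb R^n$ to obtain a basis of $\mathcal P^*$, and let $p_1,\dots,p_D\in\mathcal P$ be the dual basis. Then $p_i$ vanishes on $E$ for $i>d$.

For each finite $Z\subset\mathbb R^n$ containing $z_1,\dots,z_D$, choose a cube $Q_Z$ with $Z\subset\frac12Q_Z$. We apply the preceding sections to the finite set $E\cap Z$. Take $\Pi$ from Lemma 3 for $\mathbb R^n,Q_Z,k_0$, and take $T_{Q_Z}$ from Proposition 6 with $j=0$. Put

$$F_Z=\Pi f+T_{Q_Z}(f-\Pi f).$$

This function is linear in $f$ and equals $f$ on $E\cap Z$. Since $(D+1)k_0=k^\#$,

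$$|F_Z^{[\alpha]}|\le C_0L\,[f]_{k^\#}\quad\text{a.e. on }\tfrac12Q_Z,\qquad|\alpha|=m.\tag{10}$$

Subtract $\sum_{i>d}F_Z(z_i)p_i$ from $F_Z$. This preserves all these properties and makes the values $F_Z(z_1),\dots,F_Z(z_D)$ independent of $Z$. By (10) and Taylor's theorem, the polynomials $J_{z_1}F_Z$ are then bounded at $z_1,\dots,z_D$, hence bounded in $\mathcal P$. So on any fixed closed cube, the functions $F_Z$ for which $Z$ contains its vertices lie in a compact subset of $C^{m-1}$, by Arzelà–Ascoli.

Fix an ultrafilter on the family of sets $Z$ that contains every tail $\{Z:Z\supset Z_0\}$. Along it, $F_Z$ converges in $C^{m-1}_{\rm loc}(\mathbb R^n)$ to a function $Tf$. The map $T$ is linear, $Tf=f$ on $E$, and (10) passes to the limit. Thus

$$\|Tf\|_{C^{m-1,1}}\le m!\,DLC_0\,[f]_{k^\#}.$$

Finally, $\log L=O(m+\log D)$ and

$$\log C_0=(mD+1)\log b+(2m+1)\cdot6m^2D^2\log L=O\big(m^3D^2(m+\log D)\big).$$

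This proves Theorem 1. ∎

## 7. Finiteness number $2^D$

By Theorem 1, it suffices to prove $[f]_{k^\#}\le\exp(cD^6)[f]_{2^D}$. We follow Shvartsman's idea [S2] of applying Helly's theorem at a well-chosen point of a tree. The new point is to separate the scales of the tree widely, so that for an $N$-point set each induction step loses only a factor $1+1/N$.

Assume $[f]_{2^D}<1$. Let $S\subset E$ have $N$ points, where $2\le N\le k^\#$. Put

$$q=2AN,\qquad h=\lceil\log_2N\rceil,\qquad\Theta=Nq^{2h}.$$

**The tree.** For $i\in\mathbb Z$, an *$i$-cluster* is a component of the graph on $S$ that joins $x,y$ when $|x-y|_\infty\le q^{hi}$. We build a rooted binary tree with leaf set $S$, starting from the singletons. Whenever an $i$-cluster consists of several $(i-1)$-clusters, join their trees by a binary tree of depth at most $h$. Give its new nodes at depth $d\in\{0,\dots,h-1\}$ the radius $Nq^{hi+h-1-d}$.

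Write $r_a$ for the radius of an internal node $a$, and $x\wedge y$ for the lowest common ancestor of distinct leaves $x,y$. If $x\wedge y$ is created at stage $i$, then $q^{h(i-1)}<|x-y|_\infty<Nq^{hi}$. Hence

$$|x-y|_\infty<r_{x\wedge y}\le\Theta|x-y|_\infty.\tag{11}$$

For each node $a$, fix a leaf $x_a$ of its subtree. For internal $a$, put $|P|_a=|P|_{x_a,r_a}$. If $a'$ is an internal node strictly below $a$, then $r_{a'}\le r_a/q$. So (T2) and (1) give

$$|P|_a\le2A|P|_{x_{a'},r_a}\le|P|_{a'}/N.\tag{12}$$

**Choosing polynomials.** A *$\mu$-field* on $S'\subset S$ is a family $(P_x)_{x\in S'}$ in $\mathcal P$ with $P_x(x)=f(x)$ and $|P_x-P_y|_{x\wedge y}\le\mu$ for $x\ne y$. We show by induction on $\#S'$ that every $S'$ carries a $2A^2(1+1/N)^{\#S'}$-field.

If $\#S'\le2^D$, take the Taylor polynomials of an interpolant of seminorm at most $1$. They form a $2A^2$-field by (11), (T3) and (T2).

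If $\#S'>2^D$, descend from the root, always moving to a child that holds at least half of the remaining points of $S'$. We reach a leaf $x\in S'$. Partition the points $y\in S'\setminus\{x\}$ into classes $S_1,\dots,S_d$ according to the node $x\wedge y$. The choice of $x$ gives $2^d\ge\#S'$, so $d>D$.

Let $\mu=2A^2(1+1/N)^{\#S'-1}$. Let $\Gamma_i$ be the set of polynomials $P_x$ that occur in a $\mu$-field on $S_i\cup\{x\}$. These are convex subsets of the $(D-1)$-dimensional affine space $\{P:P(x)=f(x)\}$. Any $D$ of them meet by the induction hypothesis, since together they involve a proper subset of $S'$. By Helly's theorem they all meet.

Choose a common $P_x$ and combine the corresponding fields. Let $y,z$ lie in different classes, with $x\wedge z$ strictly below $a=x\wedge y$. Then $y\wedge z=a$, and (12) gives

$$|P_y-P_z|_a\le|P_y-P_x|_a+|P_x-P_z|_a\le\mu+\mu/N.$$

This completes the induction. In particular, $S$ carries a $6A^2$-field $(P_x)$.

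**The interpolant.** For each node $a'$ with parent $a$, put

$$\chi_{a'}(z)=1-\prod_x\Big(1-\phi\big(2\Theta(z-x)/r_a\big)\Big),$$

where $x$ runs over the leaves of the subtree of $a'$. By (11), $\chi_{a'}$ equals $1$ on these leaves and $0$ on the rest of $S$. It is supported in $\{|z-x_a|_\infty<2r_a\}$, and $|\partial^\alpha\chi_{a'}|\le(cmN\Theta/r_a)^{|\alpha|}$ for $|\alpha|\le m$. Set

$$F=P_{x_{\rm root}}+\sum_{a'\ne{\rm root}}\chi_{a'}\,(P_{x_{a'}}-P_{x_a}).$$

At $x\in S$ the sum telescopes to $P_x(x)=f(x)$. It has fewer than $2N$ terms, and $|P_{x_{a'}}-P_{x_a}|_a\le6A^2$ by (12). So (T1) and the Leibniz rule give

$$\|F\|_{\mathbb R^n}\le12NA^3(cmN\Theta)^m.$$

Since $\log N=O(mD\log D)$, the logarithm of this bound is $O(m^3D^2\log^2D)=O(D^6)$. This proves Theorem 2. ∎
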